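# Complete ideals in the Borel and projective hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beros proved that there are weak Rudin–Keisler complete $\Sigma^1_n$ and $\Pi^1_1$ ideals. We show that for $\Pi^1_1$ and $\Sigma^1_2$ there are complete ideals for the ordinary Rudin–Keisler order. We then determine, for both orders, exactly which Borel and projective classes have complete ideals, assuming projective determinacy only above the second projective level. The Borel case rests on the theorem that no Borel equivalence relation bounds the quotients by $\Delta^0_3$ ideals. The same method answers a question of Sakai: the $\Sigma^0_\alpha$ ideals have a Borel upper bound in the Katětov order if and only if $\alpha\le 3$.

## 1. Introduction

All pointclasses are boldface. An *ideal* on a countably infinite set $D$ is a family of subsets of $D$ that is hereditary, is closed under finite unions, contains the finite sets, and omits $D$. For ideals $I,J$, taken on $\omega$ for simplicity, write:

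- $I\le_K J$ if some $f:\omega\to\omega$ satisfies $x\in I\Rightarrow f^{-1}[x]\in J$ for all $x$;
- $I\le_{RK}J$ if some $f:\omega\to\omega$ satisfies $x\in I\Leftrightarrow f^{-1}[x]\in J$ for all $x$;
- $I\le_{wRK}J$ if this equivalence holds for some $f$ defined on an infinite subset of $\omega$.

Put $x\,E_I\,y$ if $x\triangle y\in I$, and let $\le_B$ denote Borel reducibility. An ideal $J\in\Gamma$ is *RK-complete*, *wRK-complete* or *$\le_B$-complete* for $\Gamma$ if every ideal $I\in\Gamma$ satisfies $I\le_{RK}J$, $I\le_{wRK}J$ or $E_I\le_B E_J$, respectively. It is *universal* if every ideal in $\Gamma$ is isomorphic to a restriction of $J$. Universal ideals and RK-complete ideals are wRK-complete, and wRK-complete ideals are $\le_B$-complete.

### Previous results

Beros [B] constructed wRK-complete ideals for $\Sigma^1_n$ and $\Pi^1_1$, and for $\Pi^1_{2n+1}$ under projective determinacy (PD). Hrušák and Meza-Alcántara [HM] asked which classes of ideals have universal members. They found universal $F_\sigma$ ideals and universal analytic P-ideals; see also [BL].

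In the Katětov order there is no largest $F_\sigma$ ideal (Minami and Sakai [MS]) and no largest Borel ideal (Katětov; see [S]), but there is a largest analytic P-ideal (Sakai [S]). Sakai asked whether, for a given $\alpha<\omega_1$, some Borel ideal is Katětov above all $\Sigma^0_\alpha$ ideals. The question is recorded in the survey [U].

Two recent results are close to ours. Wang [W] proved that the $F_\sigma$ equivalence relations on Polish spaces have no Borel upper bound under $\le_B$, and deduced the same for $\Delta^0_3$ equivalence relations on $2^\omega$. His examples come from subgroups of noncompact Polish groups, not from ideals. Kwela [Kw] answered a question of Farah by constructing $F_{\sigma\delta}$ ideals that are not Farah. By [HZZ], this means that they are not countable intersections of hereditary $F_\sigma$ sets.

### New results

First, the word "weak" can be removed from Beros's coanalytic theorem.

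**Theorem A.** There are RK-complete $\Pi^1_1$ ideals and RK-complete $\Sigma^1_2$ ideals. Under PD the same holds for $\Pi^1_{2n+1}$ and $\Sigma^1_{2n+2}$ for every $n$.

Second, ideals of low Borel complexity have no upper bound of any Borel complexity.

**Theorem B.**

1. For every Borel equivalence relation $F$ there is a $\Delta^0_3$ ideal $I$ such that $E_I$ has no Baire measurable reduction to $F$. In particular, no Borel ideal is wRK-above all $\Delta^0_3$ ideals.
2. For every Borel ideal $J$ there is a $\Sigma^0_4$ ideal $I\not\le_K J$. On the other hand, a single Borel ideal is Katětov above all $\Sigma^0_3$ ideals.

Part 1 fails for $F_\sigma$ ideals by [HM]. It strengthens Wang's result on $2^\omega$. Its proof also extends Kwela's negative answer to every countable level of the hierarchy generated by closed hereditary sets (Corollary 6.3). Part 2 answers Sakai's question for every $\alpha$. Its positive half follows quickly from known results, and the new content is the negative half.

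Third, we obtain a full classification.

**Theorem C.** Assume PD. Complete ideals exist as follows, where $3\le\alpha<\omega_1$ and $n\ge0$. The middle column is the same for universal, wRK-complete and $\le_B$-complete ideals.

| Class | Universal, wRK or $\le_B$ | RK |
|---|---|---|
| $\Sigma^0_2$ | yes [HM] | no [MS] |
| $\Sigma^0_\alpha,\ \Pi^0_\alpha,\ \Delta^0_\alpha$ | no | no |
| $\Delta^1_{n+1}$ | no | no |
| $\Sigma^1_{2n+1}$ | yes [B] | no |
| $\Pi^1_{2n+1}$ | yes [B] | yes |
| $\Sigma^1_{2n+2}$ | yes [B] | yes |
| $\Pi^1_{2n+2}$ | no | no |

The first three rows, and the other rows for $n=0$, hold in ZFC. If instead $V=L$, then for every $m\ge2$ there is an RK-complete $\Sigma^1_m$ ideal and no $\le_B$-complete $\Pi^1_m$ ideal.

Thus the determinacy hypothesis in Beros's theorem on $\Pi^1_{2n+1}$ cannot simply be dropped. The row $\Delta^1_1$ and the RK entry for $\Sigma^1_1$ also follow from earlier work and are included for completeness.

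Beros does not require ideals to contain the finite sets. Theorem A also covers every ideal $I$ in his sense with $\omega\notin I$, because such an $I$ is RK-below the Fubini product $I\otimes\mathrm{Fin}$.

### Standard facts

We write $\forall^*$ for "for comeager many". From [K] we use Lusin separation, the Kuratowski–Ulam theorem, and the following facts.

- The quantifier $\forall^*$ preserves Borel sets [K, 16.1].
- A Borel set with countable sections has Borel projection, and its nonempty sections are enumerated by a sequence of Borel functions (Lusin–Novikov, [K, §18]).
- The classes $\Pi^1_1$ and $\Sigma^1_2$ are ranked. Under PD so are $\Pi^1_{2n+1}$ and $\Sigma^1_{2n+2}$. The duals of these classes have the separation property [K, §§34–39].

If $V=L$, the reals have a $\Sigma^1_2$-good wellorder. For $m\ge2$, quantification over its proper initial segments preserves $\Delta^1_m$, and $\Pi^1_m$ has the separation property [Mo, 5A].

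An equivalence relation on a Polish space can be moved to $2^\omega$ by a Borel injection and extended by equality. So we take target equivalence relations to be on $2^\omega$.

## 2. Amalgamating a family of ideals

Beros places the ideals of a family on separate branches of a tree, which makes his reductions partial. To get total reductions we use a product. The ideal generated in a product is defined by an existential quantifier over reals, which is too costly for $\Pi^1_1$. We avoid that quantifier by working modulo nowhere dense sets.

**Theorem 2.1.** Let $\Gamma$ be $\Sigma^1_n$, $\Pi^1_n$ or $\Delta^1_n$, where $n\ge1$. Let $(I_\tau)_{\tau\in2^\omega}$ be ideals on $\omega$ with $\{(\tau,a):a\in I_\tau\}\in\Gamma$. Let $D$ be the countable set of continuous functions $2^\omega\to\omega$. Then there is an ideal $J\in\Gamma$ on $D$ such that, for all $\tau$ and all $a\subseteq\omega$,
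$$a\in I_\tau\iff\{d\in D:d(\tau)\in a\}\in J.$$
In particular, $I_\tau\le_{RK}J$ for every $\tau$.

*Proof.* **Step 1: finite Fubini products.** Write $\mathsf Q_\tau m\,\phi(m)$ for $\{m:\phi(m)\}\notin I_\tau$. Let $u=\{\tau_1<\dots<\tau_k\}\subseteq2^\omega$, listed lexicographically. Call $R\subseteq\omega^u$ *null* if
$$\neg\,\mathsf Q_{\tau_1}m_1\cdots\mathsf Q_{\tau_k}m_k\ \ (m_1,\dots,m_k)\in R.$$
For $u=\emptyset$, null means empty. Each $\mathsf Q_\tau$ is monotone, distributes over finite disjunctions, and can be deleted when its variable does not occur. Hence null sets are closed under subsets and finite unions. Also, for $u\subseteq u'$, a subset of $\omega^u$ is null if and only if the cylinder over it in $\omega^{u'}$ is null.

For fixed $k$, nullity is a $\Gamma$ property of $(\tau_1,\dots,\tau_k,R)$. Indeed, let $R_m$ be the section of $R$ at first coordinate $m$. Nullity of $R$ is equivalent to each of
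$$\exists a\,[\,a\in I_{\tau_1}\wedge\forall m\notin a\ (R_m\text{ is null})\,],$$
$$\forall a\,[\,a\in I_{\tau_1}\vee\exists m\in a\ (R_m\text{ is null})\,].$$
Induct on $k$, using the first formula for $\Sigma^1_n$, the second for $\Pi^1_n$, and both for $\Delta^1_n$.

**Step 2: the ideal.** A *condition* is a finite partial function $p$ from $2^\omega$ to $\omega$. Two conditions are *compatible* if their union is a function. The set $[p]=\{d\in D:p\subseteq d\}$ is always nonempty.

For $x\subseteq D$, write $p\Vdash x$ if $x\cap[q]\ne\emptyset$ for every condition $q\supseteq p$. For finite $u\subseteq2^\omega$ put
$$\operatorname{tr}_u(x)=\{r\in\omega^u:\exists p\supseteq r\ (p\Vdash x)\},$$
and define
$$J=\{x\subseteq D:\operatorname{tr}_u(x)\text{ is null for some finite }u\}.$$

If $u\subseteq u'$, then $\operatorname{tr}_{u'}(x)$ is contained in the cylinder over $\operatorname{tr}_u(x)$. So a witness $u$ for $x\in J$ can always be enlarged.

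Suppose $p\Vdash x\cup y$ and $p\nVdash x$. Then some $q\supseteq p$ has $[q]\cap x=\emptyset$, and so $q\Vdash y$. It follows that
$$\operatorname{tr}_u(x\cup y)=\operatorname{tr}_u(x)\cup\operatorname{tr}_u(y).$$
Thus $J$ is hereditary and closed under finite unions. If $x$ is finite, any condition can be extended at one new coordinate to a condition $q$ with $[q]\cap x=\emptyset$. So all traces of $x$ are empty, and $x\in J$.

Let $x=\{d:d(\tau)\in a\}$ and $\tau\in u$. Then $\operatorname{tr}_u(x)=\{r:r(\tau)\in a\}$, which is null exactly when $a\in I_\tau$. This proves the equivalence in the theorem. Taking $a=\omega$ gives $D\notin J$.

**Step 3: complexity.** Code conditions by increasing finite tuples from $2^\omega$ together with their values. They form a $\sigma$-compact Polish space. The relation "$p\subseteq q$ and $[q]\cap x=\emptyset$" is closed in $(x,p,q)$. Hence $\nVdash$ is $\sigma$-compact. Let $\operatorname{Min}(x)$ be the set of $\subseteq$-minimal conditions $p$ with $p\Vdash x$. Since a condition has only finitely many subconditions, the relation $p\in\operatorname{Min}(x)$ is Borel.

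*Each $\operatorname{Min}(x)$ is countable.* Take a maximal pairwise incompatible family $\mathcal A$ among the conditions $q$ with $[q]\cap x=\emptyset$. It is countable, because the sets $[q]$, $q\in\mathcal A$, are disjoint nonempty subsets of $D$. By maximality, $p\Vdash x$ if and only if $p$ is incompatible with every member of $\mathcal A$. This depends only on the restriction of $p$ to the countable set $\bigcup_{q\in\mathcal A}\operatorname{dom}q$. So every minimal $p$ has its domain in that set.

By Lusin–Novikov, the set $\{x:\operatorname{Min}(x)\ne\emptyset\}$ is Borel, and on it there are Borel functions $p_j$ with $\operatorname{Min}(x)=\{p_j(x):j\in\omega\}$. Put $u_i(x)=\bigcup_{j\le i}\operatorname{dom}p_j(x)$. For $r\in\omega^u$,
$$r\in\operatorname{tr}_u(x)\iff r\text{ is compatible with some }p_j(x).\tag{1}$$
We claim that
$$x\in J\iff\operatorname{Min}(x)=\emptyset\ \text{ or }\ \exists i\ \big(\operatorname{tr}_{u_i(x)}(x)\text{ is null}\big).\tag{2}$$

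The implication from right to left is immediate. Conversely, suppose that $\operatorname{Min}(x)\neq\emptyset$ and $\operatorname{tr}_u(x)$ is null. Let $u'=u\cap\bigcup_i u_i(x)$. By (1), $\operatorname{tr}_u(x)$ is exactly the cylinder over $\operatorname{tr}_{u'}(x)$, so the latter is null. Now enlarge $u'$ to some $u_i(x)$. This proves (2).

On the Borel set where $|u_i(x)|=k$, the increasing enumeration of $u_i(x)$ is a Borel function of $x$. By (1), so is the trace $\operatorname{tr}_{u_i(x)}(x)$, viewed as a subset of $\omega^k$. Step 1 and (2) now give $J\in\Gamma$. ∎

## 3. Projective classes

Say that $\Gamma$ *has a listing* if some $\Gamma$ subset of $2^\omega\times\mathcal P(\omega)$ has as its sections exactly the ideals in $\Gamma$. The first half of the next proof is Beros's pruning argument, adjusted to our convention.

**Lemma 3.1.** If $\Pi^1_n$ is ranked, then $\Pi^1_n$ and $\Sigma^1_{n+1}$ have listings. If $V=L$, then $\Sigma^1_{n+1}$ has a listing for every $n\ge1$.

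*Proof.* Let $U$ be a universal $\Pi^1_n$ set. Let $A^0$ consist of the pairs $(\tau,x)$ such that $x$ is finite, or $x\in U_\tau$ and $x$ is coinfinite. Given $A^k\in\Pi^1_n$, choose a $\Pi^1_n$-rank $\varphi_k$ on it. Put $(\tau,x)\in A^{k+1}$ if $x$ is finite, or if $(\tau,x)\in A^k$ and for all $y,z$,
$$\big[(\tau,y)\in A^k\ \wedge\ \varphi_k(\tau,y)\le\varphi_k(\tau,x)\ \wedge\ z\subseteq^*x\cup y\big]\ \Rightarrow\ (\tau,z)\in A^k.$$
Here $\subseteq^*$ is inclusion modulo finite sets. For $(\tau,x)\in A^k$ the bracket is uniformly $\Sigma^1_n$, so $A^{k+1}\in\Pi^1_n$.

Let $I_\tau=\bigcap_kA^k_\tau$. It contains the finite sets and omits $\omega$. Suppose $x,y\in I_\tau$ and $z\subseteq^*x\cup y$. If $x$ and $y$ are finite, then $z\in I_\tau$. Otherwise we may assume both are infinite, by replacing a finite one with the other. For each $k$, apply the definition of $A^{k+1}$ to whichever has the larger $\varphi_k$-rank. This gives $z\in A^k_\tau$. So $I_\tau$ is an ideal. If $U_\tau$ is an ideal, nothing is ever removed and $I_\tau=U_\tau$.

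Next, write a universal $\Sigma^1_{n+1}$ set as $U=\{(\tau,x):\exists w\ (\tau,x,w)\in P\}$ with $P\in\Pi^1_n$. Let $\varphi$ be a $\Pi^1_n$-rank on $P$. Let $P'$ consist of those $(\tau,x,w)\in P$ for which there is no finite sequence of triples $(\tau,x_i,w_i)\in P$, each of rank at most $\varphi(\tau,x,w)$, with $\bigcup_i x_i$ cofinite. Then $P'\in\Pi^1_n$.

Let $I_\tau$ be generated by the finite sets and $\{x:\exists w\ (\tau,x,w)\in P'\}$. This family is $\Sigma^1_{n+1}$. Among finitely many triples of $P'$ one has largest rank, so $\omega\notin I_\tau$. Again $I_\tau=U_\tau$ whenever $U_\tau$ is an ideal.

If $V=L$, compare triples by the good wellorder instead of by $\varphi$. Then $P'\in\Delta^1_{n+1}$, and the same argument applies. ∎

**Proof of Theorem A.** Apply Theorem 2.1 to the listings of Lemma 3.1. ∎

On the other side of the hierarchy, separation rules out completeness. Part (b) below is analogous to an argument about arithmetical equivalence relations in [IMNN].

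**Proposition 3.2.** Let $\Gamma$ be $\Sigma^1_n$, $\Pi^1_n$ or $\Delta^1_n$. Suppose that any two disjoint $\Gamma$ sets are separated by a $\Delta^1_n$ set.

(a) For every ideal $J\in\Gamma$ there is a $\Delta^1_n$ ideal $I\not\le_KJ$.

(b) If $n\ge2$ and $\Gamma\subseteq\Pi^1_n$, then for every equivalence relation $F\in\Gamma$ there is a $\Delta^1_n$ ideal $I$ with $E_I\not\le_BF$.

*Proof.* Put $a_\tau=\{d\in D:d(\tau)\text{ is even}\}$. Let $S\subseteq2^\omega$ be $\Delta^1_n$. For $\tau\in S$, let $I_\tau$ consist of the sets with finitely many odd elements. For $\tau\notin S$, let it consist of the sets with finitely many even elements. Theorem 2.1 gives a $\Delta^1_n$ ideal $J_S$ with
$$\tau\in S\Rightarrow a_\tau\in J_S,\qquad\tau\notin S\Rightarrow D\setminus a_\tau\in J_S.$$
In each part we show that a bound for all the $J_S$ would give a $\Delta^1_n$ set having every $\Delta^1_n$ subset of $2^\omega$ as a section. This is impossible by diagonalization.

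(a) The subsets
$$\{(f,\tau):f^{-1}[a_\tau]\in J\},\qquad\{(f,\tau):f^{-1}[D\setminus a_\tau]\in J\}$$
of $D^\omega\times2^\omega$ are disjoint and in $\Gamma$. Let $W\in\Delta^1_n$ contain the first and miss the second. If $f$ witnesses $J_S\le_KJ$, then $W_f=S$.

(b) Let $U\subseteq2^\omega\times\mathcal P(D)\times\omega$ be universal analytic, and put $h_e(x)=\{k:(e,x,k)\in U\}$. Every Borel map $\mathcal P(D)\to2^\omega$ is some $h_e$. The total map $(e,x)\mapsto h_e(x)$ has $\Delta^1_2$ graph, so preimages under it preserve $\Gamma$.

The set $\{e:\neg\,h_e(\emptyset)\,F\,h_e(D)\}$ is $\Sigma^1_n$. Write it as the projection of a set $R\in\Pi^1_{n-1}$. The sets
$$\{(e,z,\tau):R(e,z)\wedge h_e(a_\tau)\,F\,h_e(\emptyset)\},$$
$$\{(e,z,\tau):R(e,z)\wedge h_e(a_\tau)\,F\,h_e(D)\}$$
are disjoint and in $\Gamma$. Let $W\in\Delta^1_n$ contain the first and miss the second. If $h_e$ reduces $E_{J_S}$ to $F$, then $R(e,z)$ holds for some $z$, and $W_{e,z}=S$. ∎

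In particular, there is no complete $\Pi^1_2$ equivalence relation under $\le_B$.

## 4. A graph of points and lines

Both negative statements in Theorem B come from one closed graph.

For $n\ge1$, identify the binary strings of length $n$ with the elements of the field $\mathbb F_{2^n}$, in any fixed way. Let $Y=\prod_{n\ge1}\mathbb F_{2^n}$, a compact group under addition. For $w,t\in2^\omega$ put
$$w*t=\big((w|n)\cdot(t|n)\big)_{n\ge1}\in Y.$$

Let $\mathsf V$ be the disjoint union of two copies of $2^\omega\times2^\omega\times Y$. Call the elements of one copy *lines* and those of the other *points*. Join the line $(s,w,b)$ to the point $(s',t,c)$ when
$$s=s'\quad\text{and}\quad c=w*t+b.$$
This is a closed bipartite graph on the compact zero-dimensional space $\mathsf V$. Let $N(v)$ be the set of neighbours of $v$. A set is *independent* if it contains no edge.

**Lemma 4.1.** Each $N(v)$ is infinite, closed and nowhere dense. If $v\ne v'$, then $|N(v)\cap N(v')|\le1$.

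*Proof.* A line has one neighbour for each $t$, and a point has one for each $w$. All neighbours of $v$ have the same first coordinate. This gives the first assertion.

Suppose the lines $(s,w,b)$ and $(s,w',b')$ are both adjacent to the points $(s,t,c)$ and $(s,t',c')$. Then $(w|n-w'|n)(t|n-t'|n)=0$ for all $n$. So $w=w'$ or $t=t'$. Accordingly, the two lines or the two points coincide. ∎

**Lemma 4.2.** Let $P$ be Polish, and let $U\subseteq P\times\mathsf V$ be Borel with every section $U_e$ independent. Then some independent $G_\delta$ set $G\subseteq\mathsf V$ is contained in no $U_e$.

*Proof.* Consider the analytic sets
$$B_0=\{(e,s):\exists w\ \forall^*b\ \text{ the line }(s,w,b)\text{ is in }U_e\},$$
$$B_1=\{(e,s):\exists t\ \forall^*c\ \text{ the point }(s,t,c)\text{ is in }U_e\}.$$
They are disjoint. Indeed, suppose $(e,s)$ belongs to both, with witnesses $w$ and $t$. The map $b\mapsto w*t+b$ is a homeomorphism of $Y$. So for some $b$, both the line $(s,w,b)$ and its neighbour $(s,t,w*t+b)$ lie in $U_e$, a contradiction.

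Let $W$ be a Borel set containing $B_0$ and disjoint from $B_1$. The sections of $W$ have bounded Borel rank, so some Borel set $S\subseteq2^\omega$ is not among them. Choose $G_\delta$ sets $A_0,A_1\subseteq2^\omega\times2^\omega$ whose first projections are $S$ and $2^\omega\setminus S$. Let
$$G=\{\text{lines }(s,w,b):(s,w)\in A_0\}\cup\{\text{points }(s,t,c):(s,t)\in A_1\}.$$
This set is $G_\delta$. It is independent because its lines and points never share a first coordinate. If $G\subseteq U_e$, then $S\subseteq(B_0)_e$ and $2^\omega\setminus S\subseteq(B_1)_e$. Hence $S=W_e$, a contradiction. ∎

## 5. A complexity lemma

We will turn $G$ into ideals of low complexity. The tool is a version of the decomposition of an algebraic set into irreducible components.

A *geometry* on a set $\Omega$ is a family $(Z_a)_{a\in Q}$ of distinct nonempty subsets of $\Omega$, called *flats*. The index space $Q$ is $\sigma$-compact, metrizable and zero-dimensional, and carries a continuous function $\dim:Q\to\{0,\dots,r\}$. We require:

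- $\Omega$ is a flat;
- $Z_a\subsetneq Z_b$ implies $\dim a<\dim b$;
- the intersection of two flats is a finite, possibly empty, union of flats.

A *cover* of $K\subseteq\Omega$ is a finite list of flats whose union contains $K$. Its *type* is $(k_r,\dots,k_0)$, where $k_i$ counts the entries of dimension $i$. Types are well-ordered lexicographically.

**Lemma 5.1.** Every $K\subseteq\Omega$ has a unique cover of least type, up to order. Call its entries the *components* of $K$. Given any cover of $K$, each component is contained in some entry of that cover.

*Proof.* Let $Z$ be an entry of a cover of least type, and let $Z_1,\dots,Z_m$ be any cover. Suppose $Z$ is contained in no $Z_j$. Then each $Z\cap Z_j$ is a finite union of flats of smaller dimension than $Z$. Replacing $Z$ by all these flats gives a cover of smaller type, a contradiction.

In a cover of least type no entry is contained in another, since it could then be deleted. Applying the previous paragraph in both directions shows that two such covers have the same entries. ∎

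Call $R\subseteq Q$ *downward closed* if $b\in R$ and $Z_a\subseteq Z_b$ imply $a\in R$. For such $R$, Lemma 5.1 shows that $K$ has a cover by flats from $R$ if and only if all its components come from $R$.

**Lemma 5.2.** Let $X$ be Polish, let $K_x\subseteq\Omega$ for $x\in X$, and let $\xi\in\{1,2\}$. Suppose that for every $k$ and every compact $L\subseteq Q^k$, the set
$$M(L)=\{x:\exists(a_1,\dots,a_k)\in L\ \ K_x\subseteq Z_{a_1}\cup\dots\cup Z_{a_k}\}$$
is $\Pi^0_\xi$. If $R\subseteq Q$ is downward closed and $\Delta^0_3$, then
$$A=\{x:K_x\text{ has a cover by flats from }R\}$$
is $\Delta^0_{\xi+2}$.

*Proof.* Embed $Q$ in $2^\omega$ and order it lexicographically. For a type $\theta$, let $Q^\theta$ be the space of lists of type $\theta$ that are sorted by dimension and are nondecreasing within each dimension. It is closed in a finite power of $Q$, so it is a union of compact sets $L_{\theta,i}$, $i\in\omega$. The countably many sets
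$$X_{\theta,i}=M(L_{\theta,i})\setminus\bigcup_{\theta'<\theta}\bigcup_jM(L_{\theta',j})$$
are $\Pi^0_{\xi+1}$ and cover $X$.

For $x\in X_{\theta,i}$, exactly one list $c(x)\in L_{\theta,i}$ covers $K_x$, namely the sorted list of its components. So for closed $L\subseteq L_{\theta,i}$,
$$c^{-1}[L]=X_{\theta,i}\cap M(L),$$
which is relatively $\Pi^0_\xi$. It follows that preimages of $\Delta^0_3$ sets under $c$ are relatively $\Delta^0_{\xi+2}$.

Now $x\in A$ if and only if every entry of $c(x)$ is in $R$. Hence $X_{\theta,i}\cap A$ and $X_{\theta,i}\setminus A$ are both $\Sigma^0_{\xi+2}$ in $X$. Take the union over $\theta$ and $i$. ∎

## 6. Proof of Theorem B(1)

For a point $q=(s,t,c)$ and $n\ge1$, let $q|n=(s|n,t|n,(c_1,\dots,c_n))$. Let $T$ be the set of all these nodes, ordered by extension. Its levels are finite, and level $n$ has at least $4^n$ nodes. For a point $q$ and a line $\ell$ put
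$$T_q=\{q|n:n\ge1\},\qquad T_\ell=\bigcup_{q\in N(\ell)}T_q.$$
At level $n$, the set $T_\ell$ has exactly $2^n$ nodes, one for each value of $t|n$. These nodes depend only on the first $n$ entries of each coordinate of $\ell$. Thus $v\mapsto T_v$ is continuous from $\mathsf V$ to $\mathcal P(T)$.

**Lemma 6.1.** The singletons, the sets $T_q$, the sets $T_\ell$, and $T$ form a geometry on $T$, with dimensions $0,1,2,3$ respectively.

*Proof.* The index space is the topological sum of the discrete set $T$, the space $\mathsf V$, and one extra point. Counting nodes on each level shows that proper inclusion raises dimension.

If $q\ne q'$, then $T_q\cap T_{q'}$ is finite. If $q\in N(\ell)$, then $T_q\subseteq T_\ell$. If $q\notin N(\ell)$, then $T_q\cap T_\ell$ is finite, because $N(\ell)$ is closed.

Let $\ell=(s,w,b)$ and $\ell'=(s',w',b')$ be distinct lines. If $s\ne s'$, or if $w=w'$ and $b\ne b'$, then $T_\ell\cap T_{\ell'}$ is finite. Otherwise $w\ne w'$, and a common node at level $n$ satisfies
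$$(w|n-w'|n)\cdot(t|n)=b'_n-b_n.$$
For large $n$ this determines $t|n$, and hence the node. The intersection is also closed under initial segments. So it is either finite or the union of one branch $T_q$ and a finite set. These computations also show that the flats are distinct. ∎

**Theorem 6.2.** Let $P$ be Polish, and let $H\subseteq P\times\mathcal P(T)$ be Borel with hereditary sections. Then some $\Delta^0_3$ ideal on $T$ is not a section of $H$.

*Proof.* Put
$$U_e=\{\text{lines }\ell:T_\ell\in H_e\}\cup\{\text{points }q:T_q\notin H_e\}.$$
This is a Borel family, and each $U_e$ is independent because $H_e$ is hereditary. Take $G$ from Lemma 4.2.

Call the following flats *small*: all singletons, the sets $T_\ell$ for lines $\ell\in G$, and the sets $T_q$ for points $q\notin G$. Their indices form a $\Delta^0_3$ set. This set is downward closed because $G$ is independent.

Let $I$ consist of the subsets of $T$ covered by finitely many small flats. Counting nodes shows that $T\notin I$, so $I$ is an ideal. Apply Lemma 5.2 with $X=\mathcal P(T)$ and $K_x=x$. Flats depend continuously on their indices, so each $M(L)$ is a projection of a compact set and is closed. Hence $I\in\Delta^0_3$.

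For every line $\ell\in G$ we have $T_\ell\in I$. For every point $q\in G$, the infinite set $T_q$ meets each small flat in a finite set, so $T_q\notin I$. Therefore $I=H_e$ would imply $G\subseteq U_e$, which is false. ∎

**Proof of Theorem B(1).** We put all ideals $I$ on $T$ with $E_I$ reducible to $F$ into one Borel family of hereditary sets. A category argument of the same kind is used for subgroups in [W, Lemma 3.1].

Let $O\subseteq2^\omega\times\mathcal P(T)\times\omega$ be a universal open set, and put $g_e(x)=\{k:(e,x,k)\in O\}$. The map $(e,x)\mapsto g_e(x)$ is Borel. Every Baire measurable map $\mathcal P(T)\to2^\omega$ agrees with some $g_e$ on a comeager set. Write $x\,F_e\,y$ for $g_e(x)\,F\,g_e(y)$. Define a Borel family by
$$a\in H_e\iff\forall^*(x,z)\in\mathcal P(T)^2\quad x\ F_e\ \big(x\triangle(z\cap a)\big).$$
We claim that
$$a\in H_e\iff\forall b\subseteq a\ \ \forall^*x\quad x\ F_e\ (x\triangle b).\tag{3}$$

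The implication from right to left follows from Kuratowski–Ulam. Conversely, let $a\in H_e$ and $b\subseteq a$. The homeomorphism $(x,z)\mapsto(x\triangle b,z\triangle b)$ leaves $x\triangle(z\cap a)$ unchanged. So for comeager many $(x,z)$, both $x$ and $x\triangle b$ are $F_e$-equivalent to $x\triangle(z\cap a)$, and hence to each other. This proves (3).

By (3), each $H_e$ is hereditary. Suppose that $g$ is a Baire measurable reduction of $E_I$ to $F$, and that $g=g_e$ on a comeager set. For each fixed $b$, the statement $\forall^*x\ \big(x\,F_e\,(x\triangle b)\big)$ is then equivalent to $b\in I$. So $H_e=I$ by (3). Theorem 6.2 gives a $\Delta^0_3$ ideal for which there is no such $e$. ∎

Let $\mathcal H_0$ be the class of closed hereditary subsets of $\mathcal P(T)$. For $0<\xi<\omega_1$, let $\mathcal H_\xi$ consist of the countable unions and the countable intersections of sets from $\bigcup_{\eta<\xi}\mathcal H_\eta$. Farah ideals belong to $\mathcal H_2$. For general monotone sets, the difference between this kind of hierarchy and the Borel hierarchy goes back to Dougherty [D].

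**Corollary 6.3.** For every $\xi<\omega_1$ there is a $\Delta^0_3$ ideal outside $\mathcal H_\xi$.

*Proof.* By Theorem 6.2, it suffices to include $\mathcal H_\xi$ in a Borel family of hereditary sets, with some Polish parameter space $P_\xi$. For $\xi=0$, let $e$ range over the sets of finite subsets of $T$, and let $H_e$ consist of the sets that include no member of $e$. For $\xi>0$, take
$$P_\xi=\{\cup,\cap\}\times\Big(\bigsqcup_{\eta<\xi}P_\eta\Big)^\omega$$
and assign to each parameter the indicated union or intersection. ∎

## 7. Proof of Theorem B(2)

Let $\mathcal C$ be the countably infinite set of clopen independent subsets of $\mathsf V$. Since the graph is closed and has no loops, every finite independent set is contained in a member of $\mathcal C$. For $v\in\mathsf V$ put
$$x_v=\{d\in\mathcal C:v\notin d\}.$$
The map $v\mapsto x_v$ is continuous. If $v$ and $v'$ are adjacent, then $x_v\cup x_{v'}=\mathcal C$.

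**Proposition 7.1.** For every independent $G_\delta$ set $G\subseteq\mathsf V$ there is a $\Sigma^0_4$ ideal on $\mathcal C$ containing $x_v$ for all $v\in G$.

*Proof.* **Step 1: large sets.** By Lemma 4.1, the singletons, the sets $N(v)$, and $\mathsf V$ form a geometry on $\mathsf V$, with dimensions $0,1,2$. Its index space is the compact sum $\mathsf V\sqcup\mathsf V\sqcup\{*\}$. Call a flat *small* if it is
$$\{v\}\text{ with }v\notin G,\qquad\text{or}\qquad N(v)\text{ with }v\in G.$$
The small flats are downward closed, because $G$ is independent.

For a flat $Z$, put $Z^\perp=\{v:Z\subseteq N(v)\}$. Then $\{v\}^\perp=N(v)$, $N(v)^\perp=\{v\}$ and $\mathsf V^\perp=\emptyset$. Consequently,
$$\text{if $Z$ is not small, then $Z^\perp$ is small or empty.}\tag{4}$$

For $n\ge1$, call a product of $n$ flats a *box*. The boxes form a geometry on $\mathsf V^n$, where the dimension of a box is the sum of the dimensions of its sides. Call a box *small* if some side is small. The indices of small boxes form a downward closed $\Delta^0_3$ set.

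Call $K\subseteq\mathsf V^n$ *large* if it is not covered by finitely many small boxes. Equivalently, $K$ meets $(\mathsf V\setminus B)^n$ whenever $B$ is a finite union of small flats.

*Claim.* If $K\subseteq\mathsf V^n$ and $K'\subseteq\mathsf V^m$ are large, then so is
$$\{(p,p')\in K\times K':\text{no }p_i\text{ is adjacent to any }p'_j\}\subseteq\mathsf V^{n+m}.$$

To prove this, let $B$ be a finite union of small flats. Since $K'$ is large, it has a component $Z=Z_1\times\dots\times Z_m$ with no small side. By (4) and the largeness of $K$, choose $p\in K$ with every coordinate outside $B\cup\bigcup_jZ_j^\perp$.

Consider the finitely many boxes $\{p'\in\mathsf V^m:p'_j\in Z'\}$, where $j\le m$ and $Z'$ is one of the small flats making up $B$ or one of the $N(p_i)$. None of these boxes contains $Z$. In the first case this is because $Z_j$ is not small, and in the second because $p_i\notin Z_j^\perp$. By Lemma 5.1, these boxes do not cover $K'$. Choose $p'\in K'$ outside all of them. Then $(p,p')$ has no coordinate in $B$, and no $p_i$ is adjacent to any $p'_j$. This proves the claim.

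**Step 2: the ideal.** For $x\subseteq\mathcal C$ put
$$K^n_x=\{p\in\mathsf V^n:\{p_1,\dots,p_n\}\text{ is independent and is contained in no }d\in x\},$$
and define
$$I=\{x\subseteq\mathcal C:K^n_x\text{ is large for some }n\ge1\}.$$

The family $I$ is hereditary, since $K^n_x$ grows when $x$ shrinks. If $p\in K^n_x$ and $p'\in K^m_y$ have no edges between them, then $(p,p')\in K^{n+m}_{x\cup y}$. So $I$ is closed under finite unions by the claim.

For $d\in\mathcal C$, the set $K^1_{\{d\}}=\mathsf V\setminus d$ is nonempty and open. It is large because small flats are nowhere dense. Hence $I$ contains the finite sets. Every $K^n_{\mathcal C}$ is empty, so $\mathcal C\notin I$.

If $v\in G$, then $v\in K^1_{x_v}$ and $v$ lies in no small flat. Thus $x_v\in I$.

**Step 3: complexity.** Fix $n$. We check the hypothesis of Lemma 5.2 for the sets $K^n_x$, with $\xi=2$. The set $\{(x,p):p\in K^n_x\}$ is the intersection of an open set and a closed set in a compact metrizable space. So it is $\sigma$-compact.

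Let $L$ be a compact set of lists of boxes of a fixed length. For $p\in\mathsf V^n$, let $L_p$ be the set of lists in $L$ whose union contains $p$. Since the graph is closed, $\{(p,\vec a):\vec a\in L_p\}$ is compact. By the finite intersection property,
$$x\notin M(L)\iff\exists m\ \exists p^1,\dots,p^m\in K^n_x\quad L\cap L_{p^1}\cap\dots\cap L_{p^m}=\emptyset.$$
Emptiness of this intersection is an open condition on $(p^1,\dots,p^m)$. Hence the complement of $M(L)$ is $\sigma$-compact, and $M(L)\in\Pi^0_2$.

By Lemma 5.2, the set $\{x:K^n_x\text{ is large}\}$ is $\Delta^0_4$. Taking the union over $n$ gives $I\in\Sigma^0_4$. ∎

**Proof of Theorem B(2).** Let $J$ be a Borel ideal on $\omega$. For $f:\omega\to\mathcal C$ put
$$U_f=\{v\in\mathsf V:f^{-1}[x_v]\in J\}.$$
This is a Borel family, and each $U_f$ is independent because $\omega\notin J$. Take $G$ from Lemma 4.2, and then $I$ from Proposition 7.1. If $f$ witnessed $I\le_KJ$, we would have $G\subseteq U_f$. So $I\not\le_KJ$.

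For the positive statement we use two known results. An ideal is $P^+$ if every decreasing sequence of sets outside it has a pseudointersection outside it.

- Every $\Sigma^0_3$ ideal is $P^+$. This is due to Balcerzak, Głąb and Leonetti; a proof is given in [HZZ, §3].
- A Borel ideal that is contained in a $P^+$ ideal is contained in an $F_\sigma$ ideal [Me, §3.2].

So it suffices to bound the $F_\sigma$ ideals. Let $J_0$ be a universal $F_\sigma$ ideal [HM]. For $\tau\subseteq\omega$ outside $J_0$, let $I_\tau$ be the restriction of $J_0$ to $\tau$, moved to $\omega$ by the increasing enumeration of $\tau$. For $\tau\in J_0$, let $I_\tau=\mathrm{Fin}$. This Borel family contains a copy of every $F_\sigma$ ideal. Theorem 2.1 with $\Gamma=\Delta^1_1$ gives a Borel ideal RK-above all of them. ∎

The argument does not decide whether the $\Pi^0_3$ ideals or the $\Pi^0_4$ ideals have a Borel Katětov bound.

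## 8. Proof of Theorem C

The first row is [HM] and [MS]. The second row and the row $\Delta^1_1$ follow from Theorem B(1), applied to $F=E_J$.

Proposition 3.2(b) gives both negative entries for $\Delta^1_m$ with $m\ge2$, where separation is trivial. It also gives them for each $\Pi^1_m$, $m\geq 2$, that has the separation property. This covers $m=2$ in ZFC, all even $m$ under PD, and all $m\ge2$ under $V=L$. Proposition 3.2(a) gives the negative RK entry for $\Sigma^1_1$, and for $\Sigma^1_{2n+1}$ under PD.

The positive RK entries are Theorem A. Under $V=L$ they follow from Lemma 3.1 and Theorem 2.1.

It remains to check that Beros's positive entries hold for universality as well. This is a simplified form of his coding along branches.

For $\Sigma^1_m$, take a universal $\Sigma^1_m$ set $U$. Let $J$ be the ideal on $2^{<\omega}$ generated by the finite sets and the sets $\{\tau|k:k\in x\}$ with $x\in U_\tau$. It is $\Sigma^1_m$, and it is proper because finitely many branches and a finite set cannot cover $2^{<\omega}$. Distinct branches are almost disjoint. So whenever $U_\tau$ is an ideal, the restriction of $J$ to the branch of $\tau$ is a copy of $U_\tau$.

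For a ranked class $\Pi^1_m$, take the listing $(I_\tau)$ from Lemma 3.1 and put
$$J=\{x\subseteq2^{<\omega}:\forall\tau\ \ \{k:\tau|k\in x\}\in I_\tau\}.$$
This is a $\Pi^1_m$ ideal, and its restriction to the branch of $\tau$ is a copy of $I_\tau$. ∎
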